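# Linear entanglement growth and one Bell pair per lost atom at a dissipative defect in a hard-core Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much entanglement a monitored single-site loss creates between the two halves of a chain of hard-core bosons. We prove that the trajectory-averaged entanglement entropy grows linearly in time for every loss strength $\Gamma>0$ and every nonzero filling, although the master equation is not that of free particles. For strong loss, with the long-time limit taken first, we show that the entropy per lost atom is $\ln2-\kappa J/\Gamma+o(J/\Gamma)$. Here $J$ is the hopping and $\kappa$ is an explicit function of the filling. The efficiency $0.5$ found in earlier simulations is therefore not an upper limit: in the Zeno regime each lost atom yields a full Bell pair. The leading deficit comes from the interference of two holes.

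---

Focused beams can remove atoms from a small region of a quantum gas, and experiments have observed the Zeno suppression of this loss at strong coupling [1]. If the lost atoms are detected, the gas remains in a pure state that depends on the detection times. Barmettler and Kollath [2] simulated this situation in the Bose-Hubbard chain. For strong loss and strong interactions they found that the entanglement entropy across the defect rises in proportion to the atom loss, $\dot S\approx\alpha\dot N$. They reported $\alpha\le0.5$, with equality in the hard-core limit, and attributed this ceiling to the back-action of the periods in which no atom is detected.

Analytical progress has since been made for free fermions. Their loss rate [3] and the linear growth of the negativity of the unmonitored state [4] are known in the hydrodynamic limit. For monitored fermions, Delmonte and Schirò [5] found a linear growth of the trajectory entropy numerically and described it by a quasiparticle ansatz. These results do not carry over to hard-core bosons, because a loss in the bulk carries a Jordan-Wigner string and makes the master equation interacting. Dutta and Cooper [6] discovered that a central loss still has a hidden symmetry, built from the difference between the numbers of even and odd fermions. They showed that Bell pairs accumulate if the string is removed by an engineered operation (see also [7]). For the physical loss, however, this difference stays of order one and guarantees no growth.

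In this work we prove the linear growth for the bosonic gas and calculate its efficiency at strong loss. To our knowledge neither has been derived before. All estimates are uniform in time, so they apply when the number of lost atoms is macroscopic.

We consider the hard-core limit of the model of Ref. [2] on the sites $-M,\dots,M$, with $\hbar=1$:
$$
H=-J\sum_{\ell}\big(b^\dagger_\ell b_{\ell+1}+{\rm h.c.}\big),\qquad
\dot\rho=-i[H,\rho]+\Gamma b_0\rho b_0^\dagger-\tfrac{\Gamma}{2}\{n_0,\rho\}.\tag{1}
$$
The gas starts in its ground state with $N_{\rm at}=\lfloor n(2M+1)\rfloor$ atoms, $0<n\le1$. A trajectory evolves with $H-i\Gamma n_0/2$ and is interrupted by jumps $b_0$ at the rate $\lambda=\Gamma\langle n_0\rangle\le\Gamma$ [8]. Let $\mathcal N$ be its number of losses up to time $t$, and $S$ the entanglement entropy of the sites $\ell<0$. Their averages are $N=\mathbb E\,\mathcal N$ and $\bar S=\mathbb E\,S$.

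We let $t\to\infty$ at a fixed ratio $M/Jt>2$, so that no signal reaches the ends of the chain. The initial entropy, $O(\ln M)$, drops out in this limit. We write $\alpha$ for any limit point of $\bar S/N$.

Our first result is that for every $\Gamma>0$ and every filling
$$
\liminf_{t\to\infty}\ \bar S/Jt>0 .\tag{2}
$$
Since $N\le\Gamma t$, the efficiency $\alpha$ never vanishes. Our second result is that for $\Gamma/J\to\infty$
$$
\alpha=\ln 2-\kappa(n)\,\frac J\Gamma+o\Big(\frac J\Gamma\Big),\qquad
\kappa(n)=8n_eJ\int_0^\infty F\big(|g(\tau)|\big)\,d\tau .\tag{3}
$$
Here $n_e=n-\sin(2\pi n)/2\pi$ is the density next to a hard wall, and
$$
\begin{aligned}
g(\tau)&=\frac{2}{\pi n_e}\int_0^{\pi n}\sin^2k\;e^{2iJ\tau\cos k}\,dk,\\
F(x)&=(1+x)\ln(1+x)+(1-x)\ln(1-x)=\sum_{m\ge1}\frac{x^{2m}}{m(2m-1)} .
\end{aligned}\tag{4}
$$
From now on $J=1$. The letters $C,c$ denote positive constants independent of $t$, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

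Both results rest on an exact description of single trajectories. In terms of Jordan-Wigner fermions, $b_0=Uf_0$ with $U=(-1)^{\sum_{\ell<0}n_\ell}$. The unitary $U$ acts only on the left half, so we may undo it after each jump without changing $S$. In this frame the jump operator is $f_0$, and each jump reverses the sign of the bond $(-1,0)$.

We introduce the even and odd channels $f_{\pm,x}=(f_x\pm f_{-x})/\sqrt2$, $x=1,\dots,M$, as in Ref. [6]. Each has the hopping matrix $h$ of an open chain. The central site couples to only one of them, which we call active. Every jump exchanges the active and the passive channel.

The state is thus a product of two Slater determinants. An orbital of the passive channel obeys $i\dot\xi=h\xi$. An orbital of the active channel has an additional component $\xi_0$ and obeys
$$
i\dot\xi=h\xi-\sqrt2\,\xi_0|1\rangle,\qquad i\dot\xi_0=-\sqrt2\,\xi_1-\tfrac{i\Gamma}{2}\xi_0 .\tag{5}
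$$
Neither evolution increases the norm. A jump reduces the occupied space of the active channel to its vectors with $\xi_0=0$, and the empty central site passes to the other channel. The density $\langle n_0\rangle$ is the maximum of $|\xi_0|^2$ over normalized occupied orbitals.

Let $\varrho_\pm$ be the one-body density matrices of the channels on $x\ge1$, and $\Delta=\varrho_+-\varrho_-$. The left half has the one-body density matrix $\varrho_L=(\varrho_++\varrho_-)/2$. With the binary entropy $\mathsf s(y)=-y\ln y-(1-y)\ln(1-y)$ we have [9]
$$
S={\rm tr}\,\mathsf s(\varrho_L)\ \ge\ 4\ln2\;{\rm tr}\,\varrho_L(1-\varrho_L)\ \ge\ \ln2\;{\rm tr}\,\Delta^2 .\tag{6}
$$
The last step uses $4\varrho_L(1-\varrho_L)=\Delta^2+2\sum_a\varrho_a(1-\varrho_a)$. We need three further facts.

(i) For $|\tau|\le M/2$, the return amplitude $G(\tau)=\langle1|e^{-ih\tau}|1\rangle$ equals the Bessel ratio ${\rm J}_1(2\tau)/\tau$ up to image terms exponentially small in $M$. Its absolute integral is therefore bounded. The vectors $v_s=e^{ihs}|1\rangle$ have overlaps $G(s-s')$, so Young's inequality gives
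$$
\int_I ds\,|v_s\rangle\langle v_s|\le C\tag{7}
$$
for every interval $I$ of length at most $M/2$.

(ii) Bilinears in the $f_{a,x}$ commute with $f_0$, so the dissipator does not change their averages. If $u$ and $v$ evolve freely with $h$, only the bond to the center contributes to the time derivative:
$$
\Big|\frac{d}{ds}\,\mathbb E\langle v|\varrho_a|u\rangle\Big|\le\sqrt2\,\big(|u_1|\,\|v\|+|v_1|\,\|u\|\big).\tag{8}
$$
This also holds conditionally on any earlier part of the trajectory.

(iii) Let $P$ project on the lowest $\lfloor N_{\rm at}/2\rfloor$ levels of $h$, and let $Q=1-P$. The number of excitations $N_{\rm ex}=\sum_a{\rm tr}[Q\varrho_a+P(1-\varrho_a)]$ is initially $o(M)$. Indeed, the odd channel is exactly in the state $P$. The even channel is in the ground state of a chain that differs from $h$ by one site and one bond. By the variational principle its excitation energies, measured from the Fermi level, add up to $O(1)$. Hence at most $C/\eta$ excitations lie farther than $\eta$ from that level, and the fraction of levels within $\eta$ vanishes as $\eta\to0$. As in (ii), $\mathbb E N_{\rm ex}$ changes at a bounded rate.

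We begin with a defect of arbitrary strength and prove Eq. (2). We show that two losses in quick succession leave different holes in the two channels, that such events occur at a finite rate, and that the holes escape. Constants may depend on $\Gamma$ in this part.

On the half-line, Eq. (5) has scattering solutions of energy $\omega_k=-2\cos k$,
$$
\psi_k(x)=e^{-ikx}+r_ke^{ikx},\qquad \psi_k(0)=\frac{1+r_k}{\sqrt2},\qquad r_k=\frac{4\sin k-\Gamma}{4\sin k+\Gamma}.\tag{9}
$$
Consider packets $u(\tau)=\int A(k)e^{-i\omega_k\tau}\psi_k\,dk$, with $A$ smooth and compactly supported in $(0,\pi n)$. As $\tau\to\mp\infty$ they approach free packets $u^{\rm in}(\tau)$ and $u^{\rm out}(\tau)$, in which $\psi_k$ is replaced by $-2i\sin kx$ and $2ir_k\sin kx$. By nonstationary phase, the amplitudes of these free packets at site 1 decay faster than any power of $|\tau|$. For $|\tau|\le t$, all finite-size corrections vanish faster than any power of $M$.

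The ratio $r_k\sin k/(1+r_k)=(4\sin k-\Gamma)/8$ is not constant. We can therefore choose $A$ such that
$$
u_0(0)=0,\qquad u_1^{\rm out}(0)=1 .
$$
We also fix a second packet $u'$ with $u'_0(0)=1$, and a free packet $u''$ of the same spectral type with $u''_1(0)=1$.

Now measure $\tau$ from a time $s\in[T,t-T]$. Each incoming packet has the form $e^{-ih\tau}\varphi(h)|1\rangle$, with $\varphi$ supported in the Fermi sea. Its initial hole occupation in channel $a$ is $\langle v_s|\varphi^*(1-\varrho_a)\varphi|v_s\rangle$. By Eq. (7) and (iii), the integral of this quantity over $s$ is $o(t)$. By Eq. (8), its average changes arbitrarily little up to $\tau=-T$ if $T$ is large.

Markov's inequality then gives the following for any $\eta>0$, all large $T$, and all $s$ outside a set of measure $o(t)$. With probability at least $1/2$, at $\tau=-T$ the active channel $a$ contains orbitals $\xi,\xi'$ within distance $\eta$ of $u,u'$, and the passive channel $b$ contains an orbital $\xi''$ within $\eta$ of $u''$. These distances do not grow before the next jump.

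Given such a history, consider the event that $[-T,T]$ contains exactly two losses, at times $0<\tau_1<\tau_2<\delta$. Here $\eta$ and $\delta$ are small, and the constants below do not depend on $T$.

At the first loss $\xi_0'=1+O(\eta+\delta)$, so $\lambda(\tau_1)\ge c$. Afterwards Eq. (5) gives $\xi''$ the central amplitude $i\sqrt2(\tau_2-\tau_1)[1+O(\eta+\delta)]$, so $\lambda(\tau_2)\ge c(\tau_2-\tau_1)^2$. Since $\lambda\le\Gamma$ throughout, the event has probability at least $c\,\delta^4e^{-2\Gamma T}$.

In channel $a$, the combination $\xi-(\xi_0/\xi_0')\xi'$ formed at $\tau_1$ survives the loss. It differs from $u$ by $O(\eta+\delta)$, because $u_0(0)=0$. The short passive period adds an error $O(\delta)$. Thus $u^{\rm out}(T)$ is occupied, up to $O(\eta+\delta)$ and an error that vanishes as $T\to\infty$.

In channel $b$, every surviving orbital $\zeta$ has $\zeta_0(\tau_1)=\zeta_0(\tau_2)=0$. By Eq. (5),
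$$
\int_{\tau_1}^{\tau_2}e^{\Gamma\tau/2}\zeta_1(\tau)\,d\tau=0,\qquad\text{hence}\qquad|\zeta_1(\tau_2)|\le C\delta\|\zeta(\tau_2)\| .
$$
The freely evolving mode $v(\tau)=e^{-ih\tau}|1\rangle$ is therefore empty in this channel: $\|\varrho_bv(T)\|\le C\delta$.

It follows that at $\tau=T$ the matrix element $\langle v|\varrho_a-\varrho_b|u^{\rm out}\rangle$ is close to $\langle v|u^{\rm out}\rangle=1$. By Eq. (8), its conditional average changes later by at most $C\int_T(|v_1|+|u_1^{\rm out}|)\,d\tau$, which is small for large $T$.

We choose first $\eta$ and $\delta$, and then $T$, so that this average exceeds $1/2$ in modulus at the final time. The Cauchy-Schwarz inequality gives
$$
\mathbb E\,\|\Delta(t)\,e^{-iht}v_s\|^2\ge c
$$
for all admissible $s$, with $c$ now depending on the fixed $\eta,\delta,T$. Integrating over $s$ with Eq. (7) yields $\mathbb E\,{\rm tr}\,\Delta^2\ge ct$. Together with Eq. (6), this proves Eq. (2).

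We now treat a strong defect, $\epsilon=1/\Gamma\ll1$, and derive Eq. (3). From here on constants are independent of $\epsilon$, and terms that are $o(t)$ at fixed $\epsilon$ are omitted.

It is convenient to restart the clock at the first loss. The probability of no loss before a time $s_0$ is the Gram determinant of the evolved orbitals. Since $\det(1-A)\le e^{-{\rm tr}A}$ for $0\le A\le1$, it is at most $e^{-N_F(s_0)}$. Here $N_F$ is the mean loss of free fermions from the same Fermi sea, which grows linearly in the infinite chain [3]. Because $S$ and $\mathcal N$ are $O(M)$, trajectories with a first loss after $s_0$ contribute negligibly when $s_0\to\infty$ after $t\to\infty$.

We may therefore assume that the center is initially empty and that the $\varrho_a(0)$ are projectors $\Pi_a$. By (iii), stopped at the first loss, they satisfy
$$
{\rm tr}\,\Pi_a={\rm tr}\,P+O(1),\qquad \mathbb E\|\Pi_a-P\|_2^2=o(t).
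$$

Fix a trajectory and a channel. Eliminating $\xi_0$ from Eq. (5) gives $\dot\xi=-ih\xi-(K\xi_1)(s)|1\rangle$. The kernel is $K(s,s')=2e^{-\Gamma(s-s')/2}$ if $s'<s$ lie in the same active period, and zero otherwise, so $\|K\|\le4\epsilon$. For a general initial vector this equation discards $\xi_0$ at each jump, and hence $\|\xi(s)\|\le\|\xi(0)\|$.

Let $(\Phi\xi)(s)=\langle v_s|\xi\rangle$, and let $\hat G$ be the retarded convolution with $G$. By (i), both operators are bounded. Duhamel's formula gives $\xi_1=(1+\hat GK)^{-1}\Phi\,\xi(0)$ and $e^{ihs}\xi(s)=W_s\xi(0)$, where
$$
W_s=1-\Phi^\dagger K(1+\hat GK)^{-1}\Phi,\qquad \|W_s-1\|\le C\epsilon .\tag{10}
$$
The kernels here act on $L^2(0,s)$. This is Kato's smoothness argument [10], and the bound holds for all times and all trajectories.

Let $s_*$ be the start of the current active period. Equation (10) and $\|\dot v_s\|\le2$ imply
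$$
\xi_0(s)=2\sqrt2\,i\epsilon\,\big(1-e^{-\Gamma(s-s_*)/2}\big)\langle w_s|\xi(0)\rangle,\qquad\|w_s-v_s\|\le C\epsilon .\tag{11}
$$
A loss at time $t_i$ thus removes the direction $w_{t_i}$ from the allowed initial vectors. Let $\Pi_a(s)\le\Pi_a$ project on those that are still allowed at time $s$. The loss rate, with $a$ the active channel, is
$$
\lambda(s)=8\epsilon\,\big(1-e^{-\Gamma(s-s_*)/2}\big)^2\big[\langle v_s|\Pi_a(s)|v_s\rangle+O(\epsilon)\big]\le9\epsilon .\tag{12}
$$

This formula controls the statistics of the losses. Define $d_a(s,\tau)=|\langle v_{s+\tau}|\Pi_a(s)-P|v_{s+\tau}\rangle|$. We have $0\le\Pi_a-\Pi_a(s)\le\Pi_a-\Pi_a(t)$, and the last operator has trace at most $\mathcal N$. Equation (7) therefore gives
$$
\mathbb E\int_0^td_a(s,\tau)\,ds\le CN\le C\epsilon t .\tag{13}
$$
Since $\langle1|P|1\rangle\to n_e$, we obtain $N=\nu t\,[1+O(\epsilon)]$ with $\nu=8n_e\epsilon$. This is the Zeno rate of Ref. [2].

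After a loss at $t_i$, the waiting time to the next loss has the density
$$
p_i(\tau)=\nu\,\big[1+O\big(d_b(t_i,\tau)+\epsilon+\epsilon\tau+e^{-\Gamma\tau/2}\big)\big],\qquad p_i(\tau)\le9\epsilon,
$$
where $b$ is the newly active channel. The loss at $t_i$ does not change $\Pi_b$. Hence $\mathbb E\sum_id_b(t_i,\tau)$ is at most $9\epsilon\sum_a\mathbb E\int d_a\,ds\le C\epsilon^2t$. For each fixed $\tau>0$ we conclude that $\mathbb E\sum_ip_i(\tau)=\nu^2t\,[1+o(1)]$.

With each loss we associate the hole orbital $\phi_i=Pv_{t_i}/\|Pv_{t_i}\|$. The Gram matrix of these orbitals is $\mathcal G_{ij}=g_M(t_i-t_j)$, where $g_M$ is the Riemann sum for $g$ in Eq. (4). For $0<\tau\le M/2$, the phase increments in this sum lie in $(0,\pi)$ and scale as $\tau\sin k/M$. Summation by parts then gives $|g_M(\tau)|\le C/(1+|\tau|)$.

Call two losses at distance $\tau$ an isolated pair if no third loss lies within $\tau$ of either. Isolated pairs are disjoint and consist of consecutive losses, which belong to opposite channels. By Eq. (12), the joint density of $m$ losses is at most $(9\epsilon)^m$. Thus
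$$
\mathbb E\!\!\sum_{\text{non-isolated}}\!\!|\mathcal G_{ij}|^2\le C\epsilon^2t\int_0^\infty\frac{\min(1,\epsilon\tau)}{(1+\tau)^2}\,d\tau\le C\epsilon^3\ln(1/\epsilon)\,t .\tag{14}
$$
We have $x^2\le F(x)\le2\ln2\;x^2$. Dominated convergence, the waiting-time density and Eq. (14) now give
$$
\mathbb E\sum_{\text{isolated}}F(|\mathcal G_{ij}|)=\nu^2t\int_0^\infty F(|g|)\,d\tau+o(\epsilon^2)\,t .\tag{15}
$$

Next we show that the state consists of these holes and little else. We replace $\varrho_a(t)$ by $e^{iht}\varrho_a(t)e^{-iht}$, which leaves $S$ unchanged, and write $W=W_t$. The occupied orbitals are images under $W$ of allowed initial vectors, and $\|W^{-1}\|^2\le2$. Therefore
$$
\varrho_a\le2\,W\,\Pi_a(t)\,W^\dagger .\tag{16}
$$
In particular, the number $Z_a={\rm tr}\,Q\varrho_a$ of particles above the Fermi level obeys $Z_a\le4\|QWP\|_2^2+4\|\Pi_a-P\|_2^2$.

To estimate $QWP$, delay all active periods by $\tau$. This turns $K$ into a kernel $K^\tau$ and $W$ into $e^{ih\tau}We^{-ih\tau}$. The resolvent identity gives
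$$
e^{ih\tau}We^{-ih\tau}-W=-\Phi^\dagger(1+K^\tau\hat G)^{-1}(K^\tau-K)(1+\hat GK)^{-1}\Phi .
$$
At each time, the factor $(1+\hat GK)^{-1}\Phi$ is the functional $\xi(0)\mapsto\xi_1(s)$, whose norm is at most one. Moreover, $\int|K^\tau-K|(s,s')\,ds'$ is $O(\epsilon)$ within a time $\tau$ after an endpoint of an active period, and decays at the rate $\Gamma/2$ beyond that. There are at most $\mathcal N+2$ endpoints, so
$$
\sum_{q,k}|W_{qk}|^2\,\big|e^{i(\omega_q-\omega_k)\tau}-1\big|^2\le C\int ds\Big(\int|K^\tau-K|\,ds'\Big)^2\le C\epsilon^2(\tau+\epsilon)(\mathcal N+2).\tag{17}
$$

Average Eq. (17) over $0\le\tau\le\epsilon^{-1/2}$. The elements with $|\omega_q-\omega_k|\ge2\sqrt\epsilon$ then have total weight at most $C\epsilon^{3/2}(\mathcal N+2)$. The other elements of $QWP$ lie in at most $CM\sqrt\epsilon$ rows, each of squared norm $O(\epsilon^2)$ by Eq. (10). For $n=1$ there are no such rows. With $Z=Z_++Z_-$ we find
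$$
\mathbb E\,Z\le C\epsilon^{5/2}t .\tag{18}
$$

The orbital $\phi_i$ is almost empty in the channel $a$ that lost the atom. Since $\Pi_a(t)w_{t_i}=0$ and $Pv_{t_i}=w_{t_i}-Qv_{t_i}+O(\epsilon)$, Eq. (16) gives
$$
\langle\phi_i|\varrho_a|\phi_i\rangle\le C\epsilon^2+C\|\Pi_aQv_{t_i}\|^2 .\tag{19}
$$
By Eqs. (7) and (12), the last term sums to $o(t)$ on average.

Let channel $a$ have suffered $\mathcal N_a$ losses. Define its hole matrix $B_a=P(1-\varrho_a)P$, and $X_a=\sum_{i\in a}|\phi_i\rangle\langle\phi_i|$. Counting particles gives ${\rm tr}\,B_a=\mathcal N_a+Z_a+O(1)$. Using $B_a^2\le B_a$ we obtain
$$
\|B_a-X_a\|_2^2\le Z_a+2\sum_{i\in a}\langle\phi_i|\varrho_a|\phi_i\rangle+\sum_{i\ne j\in a}|\mathcal G_{ij}|^2+O(1).\tag{20}
$$
Two losses in the same channel never form an isolated pair. By Eqs. (14), (18) and (19), the average of Eq. (20) is $O(\epsilon^{5/2})\,t$.

We can now evaluate the entropy. Write the $\mathcal N$ largest eigenvalues of $B=B_++B_-$ as $1+x_j$, padding with zero eigenvalues if necessary, so that $|x_j|\le1$.

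The remaining eigenvalues add up to at most $Z+O(1)$. To see this, note that $\varrho_a$ has rank at most ${\rm tr}\,P-\mathcal N_a+O(1)$. So $B_a$ has at least $\mathcal N_a-O(1)$ eigenvalues equal to one, and these exhaust its trace up to $Z_a+O(1)$. The claim for the sum $B$ follows from Ky Fan's variational principle [11].

On the range of $P$ we have $P(1-\varrho_L)P=B/2$. By subadditivity and the Araki-Lieb inequality [12], $S$ differs from the entropy of these modes by at most the entropy of the modes in $Q$, whose total occupation is $Z/2$. Any $M$ modes of total occupation $z$ have entropy at most $z\ln(eM/z)$. Finally, $\mathsf s\big(\frac{1+x}2\big)=\ln2-\frac12F(x)$. Equation (18) and Jensen's inequality therefore give
$$
\bar S=N\ln2-\tfrac12\,\mathbb E\sum_jF(x_j)+O\big(\epsilon^{5/2}\ln(1/\epsilon)\big)\,t .\tag{21}
$$

The nonzero eigenvalues of $X_++X_-$ are those of $\mathcal G$. If we keep only the diagonal of $\mathcal G$ and its isolated pairs, it splits into blocks of size one and two. Its eigenvalues are then $1+y_j$, with $y_j=\pm|\mathcal G_{il}|$ for each isolated pair $(i,l)$ and $y_j=0$ otherwise.

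The Hoffman-Wielandt inequality [11] bounds the Euclidean distance between the ordered spectra of two Hermitian matrices by their Hilbert-Schmidt distance. Equations (14), (15) and (20) thus give
$$
\mathbb E\|x-y\|^2\le C\epsilon^{5/2}t,\qquad \mathbb E\|y\|^2\le C\epsilon^2t .
$$
The difference $\big|\sum_j(x_j^{2m}-y_j^{2m})\big|$ is bounded both by $m\|x-y\|(\|x\|+\|y\|)$ and by $\|x\|^2+\|y\|^2$. Its average is therefore at most $Ct\min(m\epsilon^{9/4},\epsilon^2)$. Summing the series in Eq. (4), we may replace $x$ by $y$ in Eq. (21) at the cost $O(\epsilon^{9/4}\ln(1/\epsilon))\,t$. Equation (15) then yields
$$
\bar S=N\ln2-\nu^2t\int_0^\infty F(|g|)\,d\tau+o(\epsilon^2)\,t .\tag{22}
$$
Division by $N=\nu t\,[1+O(\epsilon)]$ proves Eq. (3).

Equation (22) has a simple interpretation. A solitary loss does not reveal from which side the atom came, and it heralds one Bell pair, as in the scheme of Cabrillo *et al.* [13]. Barmettler and Kollath anticipated this unit of entropy per hole, but concluded from their data that non-detection reduces it. We find that the reduction vanishes in the Zeno limit.

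At first order in $J/\Gamma$ the deficit comes entirely from pairs of losses. Two holes created a time $\tau$ apart carry the entropy $2\ln2-F(|g(\tau)|)$, which vanishes as $\tau\to0$. The reason is an interference of Hong-Ou-Mandel type [14]: for hard-core bosons $(b_{-1}+b_1)^2=2b_{-1}b_1$, so one hole goes to each side.

The coefficient of this deficit is large. The bounds on $F$ and Plancherel's theorem give
$$
\kappa_1\le\kappa\le2\ln2\;\kappa_1,\qquad\kappa_1=\frac{16}{\pi n_e}\int_0^{\pi n}\sin^3k\,dk .
$$
At half and at unit filling $\kappa_1=64/3\pi$, so $6.7<\kappa<9.5$. At $\Gamma=8J$, the coupling for which Ref. [2] shows its entropy data, $\kappa J/\Gamma$ is as large as the leading term. Those simulations lie outside the asymptotic regime and do not conflict with Eq. (3). The ceiling inferred from them fails at larger $\Gamma$, whether $0.5$ is read in bits or in natural units.

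In summary, a monitored loss on a single site entangles the two halves of a hard-core Bose gas at a finite rate, whatever its strength and whatever the filling. In the Zeno regime the number of detected atoms measures the average entanglement in units of Bell pairs, with a known first correction. Our argument does not give the value of $\alpha$ at intermediate $\Gamma$, where we have shown only that it is positive. It also does not cover long times at finite on-site interaction, where trajectories are no longer Slater determinants. Whether one Bell pair per atom remains the Zeno limit there is an open question.

---

[1] G. Barontini *et al.*, Phys. Rev. Lett. **110**, 035302 (2013).

[2] P. Barmettler and C. Kollath, Phys. Rev. A **84**, 041606(R) (2011); arXiv:1012.0422.

[3] H. Fröml, A. Chiocchetta, C. Kollath, and S. Diehl, Phys. Rev. Lett. **122**, 040402 (2019); V. Alba and F. Carollo, arXiv:2103.05671.

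[4] V. Alba, SciPost Phys. **12**, 011 (2022); F. Caceffo and V. Alba, arXiv:2209.14164.

[5] A. Delmonte and M. Schirò, arXiv:2605.22555.

[6] S. Dutta and N. R. Cooper, Phys. Rev. Lett. **125**, 240404 (2020).

[7] S. Dutta, S. Kuhr, and N. R. Cooper, arXiv:2201.10564.

[8] J. Dalibard, Y. Castin, and K. Mølmer, Phys. Rev. Lett. **68**, 580 (1992); H. Nha and H. J. Carmichael, Phys. Rev. Lett. **93**, 120408 (2004).

[9] I. Peschel, J. Phys. A **36**, L205 (2003); I. Klich, J. Phys. A **39**, L85 (2006).

[10] T. Kato, Math. Ann. **162**, 258 (1966).

[11] R. Bhatia, *Matrix Analysis* (Springer, New York, 1997).

[12] H. Araki and E. H. Lieb, Commun. Math. Phys. **18**, 160 (1970).

[13] C. Cabrillo, J. I. Cirac, P. García-Fernández, and P. Zoller, Phys. Rev. A **59**, 1025 (1999).

[14] C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. **59**, 2044 (1987).
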